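\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Short Proof of the Local Complexity Bound for\\ Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari [SODA'16] proved that a Maximal Independent Set (MIS) can be computed
distributedly so that each node $v$ decides within $O(\log\deg(v)+\log 1/\eps)$
rounds with probability at least $1-\eps$, even if an adversary controls the
randomness more than two hops from $v$. We give a self-contained proof of this
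theorem that takes about a page and has no case analysis.

\smallskip
Our algorithm is Luby's with weights, where the next weight of a node is the
probability that it had of joining the MIS in the current round. One integral and
one potential function show that $v$ is undecided after $T$ rounds with
probability at most $2^{-T}\sqrt{\deg(v)+1}$.

\smallskip
The potentials of distant nodes can be multiplied. This gives the estimate needed
for graph shattering and hence, with the usual finishing tools, the global
complexity of $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds.
\end{abstract}

\section{Introduction and Related Work}

Maximal Independent Set (MIS) is a standard test of how far the nodes of a network
must look in order to break symmetry. The algorithms of Luby~\cite{Lub86} and Alon,
Babai, and Itai~\cite{ABI86} solve it in $O(\log n)$ rounds with high probability,
and Khoury and Schild~\cite{KS26} recently showed that $\Omega(\log n/\log\log n)$
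rounds are necessary. An individual node can decide much sooner. This paper is
about the proof of that fact.

We use the $\mathsf{LOCAL}$ model. The network is an $n$-node graph $G$ of maximum
degree $\Delta$, and neighbors exchange messages of any size in synchronous steps.
We write $N(v)$ for the set of neighbors of $v$, $N^+(v)=N(v)\cup\{v\}$, and
$N_2^+(v)$ for the set of nodes within distance $2$ of $v$. A node has
\emph{decided} once it or a neighbor has joined the independent set. Logarithms
are to base $2$ unless indicated.

\subsection{Local Complexity}

The main theorem of~\cite{Gha16} is the following.

\begin{theorem}[Ghaffari]\label{thm:local}
Some randomized distributed MIS algorithm has the following property for every node
$v$ and every $\eps\in(0,1)$. With probability at least $1-\eps$, node $v$ decides
within $O(\log\deg(v)+\log 1/\eps)$ rounds, even when an adversary chooses the
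randomness of all nodes outside $N_2^+(v)$.
\end{theorem}

Our adversary may fix the outside randomness in advance, or choose it round by
round after seeing all draws of the past and current rounds. It does not see the
future draws inside $N_2^+(v)$. The proof in~\cite{Gha16} makes the same
assumption, since it treats the coins of each round as fresh.

In Ghaffari's algorithm, a node halves or doubles its marking probability, up to a
cap, by comparing the sum of its neighbors' probabilities with a threshold. The
analysis separates low-degree from high-degree neighbors and defines two kinds of
\emph{golden rounds}. An amortized count shows that one kind occurs often, and a
separate estimate for each kind shows that it removes the node with constant
probability. The later treatments that we know, including the 2026 account of
Ghaffari, Halld\'orsson, Maus, and Nolin~\cite[Appendix B.2]{GHMN26}, also rely on
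golden rounds. The global analysis of Luby's algorithm needs no such bookkeeping,
because the number of edges halves in expectation in every round. This suggests a
question.

\begin{mdframed}[backgroundcolor=gray!10]
\textbf{Question}: Can each node be given a single potential that halves in
expectation in \emph{every} round, whatever happens more than two hops away?
\end{mdframed}

It can, if we choose the algorithm for the purpose. We prove
Theorem~\ref{thm:local} with a new algorithm, for which
\[
\bigl\lceil \tfrac12\log(\deg(v)+1)+\log 1/\eps\bigr\rceil
\]
rounds suffice. The algorithm has no threshold, cap, or parameter, and the analysis
treats all rounds and all neighbors alike. The entire proof consists of
Lemma~\ref{lem:race} and Section~\ref{sec:local}, and it uses no outside result.

Several ingredients have earlier sources. Adapting a node's eagerness to join from
round to round is the idea of Scott, Jeavons, and Xu~\cite{SJX13} and of
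Ghaffari~\cite{Gha16}. A single weighted round of Luby's algorithm was used by
Boppana, Halld\'orsson, and Rawitz~\cite{BHR18} to approximate maximum-weight
independent sets. Making the winning events disjoint by strengthening them is the
device of M\'etivier, Robson, Saheb-Djahromi, and Zemmari~\cite{MRSZ11}. Our weight
update, viewed as a deterministic iteration on a fixed graph, is the \emph{graph
normalization} that Guigues~\cite{Gui20} studied for the maximum-weight problem.
To our knowledge, its use inside Luby's algorithm, the bound of
Lemma~\ref{lem:race}, and the resulting potential argument are new.

\subsection{Global Complexity}

Ghaffari's second theorem bounds the time until all nodes have decided.

\begin{theorem}[Ghaffari]\label{thm:global}
An MIS can be computed in $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds with
probability at least $1-1/n$.
\end{theorem}

It rests on the shattering method of Beck~\cite{Bec91} and Barenboim, Elkin,
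Pettie, and Schneider~\cite{BEPS16}. The method requires that a set of mutually
distant nodes be exponentially unlikely to survive together. As shown
in~\cite{GHMN26}, this does not follow from adversarial robustness alone, and that
paper supplies a separate argument for Ghaffari's algorithm. For our algorithm it
is enough to multiply potentials. Section~\ref{sec:global} does this and then
derives Theorem~\ref{thm:global} along known lines.

\subsection{Other Implications}

Small changes to the proof give two more facts, both proved in
Appendix~\ref{app:variants}.

\begin{enumerate}
\item[(C1)] For all $K>1$ at once, the same algorithm decides $v$ within
$\lceil\log_K(\deg(v)+1)+K\log_K 1/\eps\rceil$ rounds with probability at least
$1-\eps$. For constant $\eps$ and large degree, this gives
$O(\log\deg(v)/\log\log\deg(v))$ rounds. Bar-Yehuda, Censor-Hillel, Ghaffari, and
Schwartzman~\cite{BCGS17} obtained $O(\log\Delta/\log\log\Delta)$ rounds by
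modifying Ghaffari's algorithm.\footnote{The $\Omega(\log\Delta)$ lower bound for
constant success probability quoted in~\cite{Gha16} was later corrected to
$\Omega(\log\Delta/\log\log\Delta)$; see~\cite{KMW16}.}

\item[(C2)] Real numbers are only a convenience. If all weights and draws are
rounded down to powers of $3/2$, the messages become short integers and
Theorem~\ref{thm:local} still holds.
\end{enumerate}

\section{Warm Up: One Weighted Round of Luby's Algorithm}\label{sec:warmup}

Take any finite graph in which each node $u$ has a weight $w(u)>0$. The nodes draw
independent exponential variables $X(u)$ of rate $w(u)$, so that
$\Pr[X(u)>s]=e^{-s\,w(u)}$. Node $u$ \emph{wins} if $X(u)<X(x)$ for every neighbor
$x$. Put
\[
W(u)=\sum_{x\in N^+(u)}w(x),\qquad q(u)=\frac{w(u)}{W(u)} .
\]
Then $q(u)$ is the probability that $u$ wins. We need to know that a set which
expects many winners is likely to contain one.

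\begin{lemma}\label{lem:race}
Let $S$ be a set of nodes and let $\mu=\sum_{u\in S}q(u)$. The probability that no
node of $S$ wins is at most $1/(1+\mu)$.
\end{lemma}

\begin{proof}
For $u\in S$, let $A_u$ be the event that $u$ wins and that $W(u)X(u)<W(x)X(x)$ for
all $x\in S\setminus\{u\}$. The second condition makes these events disjoint.
Given $X(u)=s$, the event $A_u$ requires
\begin{align*}
X(x)&>s &&\text{for each }x\in N(u),
  &&\text{which has probability }e^{-s\,w(x)},\\
X(x)&>sW(u)/W(x) &&\text{for each }x\in S\setminus\{u\},
  &&\text{which has probability }e^{-sW(u)q(x)}.
\end{align*}
Requirements on different nodes are independent, and of two requirements on the
same node, one implies the other. So the probability that all of them hold is at
least the product of their probabilities, and
\[
\Pr[A_u]\;\ge\;\int_0^\infty w(u)e^{-s\,w(u)}\cdot e^{-s(W(u)-w(u))}\cdot
e^{-sW(u)\mu}\,ds\;=\;\frac{w(u)}{W(u)(1+\mu)}\;=\;\frac{q(u)}{1+\mu}.
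\]
Summing over $u\in S$, some node of $S$ wins with probability at least
$\mu/(1+\mu)$.
\end{proof}

\section{The Algorithm and Its Local Complexity}\label{sec:local}

\paragraph{The Intuition} Let $\mu$ be the expected number of winners in $N^+(v)$.
When $\mu$ is large, Lemma~\ref{lem:race} says that $v$ is probably removed. We
would like a small $\mu$ to help $v$ as well, so we use the winning probabilities
as the next weights. The total weight in $N^+(v)$ then becomes at most $\mu$, and
the winning probability of $v$ is multiplied by at least $1/\mu$. Being a
probability, it cannot keep growing.

\begin{mdframed}[backgroundcolor=gray!25]
\paragraph{The Algorithm} Every node starts with weight $w_0(v)=1$. In round
$t=0,1,2,\dots$, each remaining node $v$ draws an exponential variable of rate
$w_t(v)$. The strict local minima join the MIS and are removed together with their
neighbors. Each surviving node $v$ takes the new weight
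\[
w_{t+1}(v)=q_t(v),\qquad\text{where}\quad q_t(v)=\frac{w_t(v)}{W_t(v)}
\quad\text{and}\quad W_t(v)=\sum_{u\in N_t^+(v)}w_t(u).
\]
Here $N_t^+(v)$ is the set of nodes of $N^+(v)$ that remain at the start of round
$t$.
\end{mdframed}

A round takes two communication steps: the nodes send their weights and draws, and
then the winners announce themselves. For any values of the draws, the winners of
all rounds form an independent set, and every removed node is in that set or
adjacent to it.

\paragraph{The Analysis} The following bound implies Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:main}
For every node $v$ and integer $T\ge0$, the probability that $v$ remains after $T$
rounds is at most $2^{-T}\sqrt{\deg(v)+1}$, even when an adversary chooses the
draws outside $N_2^+(v)$.
\end{theorem}

\begin{proof}
Let $\Phi_t(v)=1/\sqrt{q_t(v)}$ if $v$ remains at the start of round $t$, and
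$\Phi_t(v)=0$ otherwise. Then $\Phi_0(v)=\sqrt{\deg(v)+1}$, and $\Phi_t(v)\ge1$ as
long as $v$ remains. We show that this potential halves in expectation.

Condition on any history of the rounds before $t$ in which $v$ remains. This fixes
the remaining graph and its weights. Let $\mu_t(v)=\sum_{u\in N_t^+(v)}q_t(u)$, and
let $Z_t(v)$ be the indicator that $v$ survives round $t$, that is, that no node of
$N_t^+(v)$ wins. If $v$ survives, then $w_{t+1}(v)=q_t(v)$ and
$W_{t+1}(v)\le\mu_t(v)$, so $1/q_{t+1}(v)\le\mu_t(v)/q_t(v)$. Thus, for all values
of the draws,
\begin{equation}\label{eq:step}
\Phi_{t+1}(v)\;\le\;\Phi_t(v)\cdot Z_t(v)\sqrt{\mu_t(v)} .
\end{equation}
The indicator $Z_t(v)$ depends only on the round-$t$ draws inside $N_2^+(v)$, which
the adversary does not control. So Lemma~\ref{lem:race} applies with $S=N_t^+(v)$,
and since $1+\mu\ge2\sqrt\mu$, it gives
\begin{equation}\label{eq:half}
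\E\Bigl[Z_t(v)\sqrt{\mu_t(v)}\;\Big|\;\text{history}\Bigr]\;\le\;
\frac{\sqrt{\mu_t(v)}}{1+\mu_t(v)}\;\le\;\frac12 .
\end{equation}
Hence $\E[\Phi_{t+1}(v)]\le\frac12\E[\Phi_t(v)]$, and therefore
\[
\Pr[v\text{ remains after $T$ rounds}]\;\le\;\E[\Phi_T(v)]\;\le\;
2^{-T}\sqrt{\deg(v)+1}.\qedhere
\]
\end{proof}

\section{From Local to Global Complexity}\label{sec:global}

We now derive Theorem~\ref{thm:global}. Only the first lemma concerns our
algorithm; the rest follows the plan of~\cite{BEPS16,Gha16}. As usual for this
bound, nodes know $n\ge2$ and $\Delta$, have distinct $O(\log n)$-bit identifiers,
and keep relaying messages after they decide. Run the algorithm for
$T=\lceil25\log(\Delta+1)\rceil+1$ rounds, and let $B$ be the set of remaining
nodes.

\begin{lemma}\label{lem:product}
If the nodes of $S$ have pairwise distances at least $5$ in $G$, then
$\Pr[S\subseteq B]\le\bigl(2^{-T}\sqrt{\Delta+1}\bigr)^{|S|}$.
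\end{lemma}

\begin{proof}
Condition on a history before round $t$ in which all of $S$ remains. The sets
$N_2^+(v)$ for $v\in S$ are disjoint, so the indicators $Z_t(v)$ are independent.
By \eqref{eq:step} and \eqref{eq:half}, the expectation of $\prod_{v\in S}\Phi_t(v)$
shrinks by a factor of at least $2^{|S|}$ in each round. This product starts at no
more than $(\Delta+1)^{|S|/2}$, and it ends at $1$ or more if $S\subseteq B$.
\end{proof}

Let $H$ be the graph on $B$ that joins two nodes when their distance in $G$ is at
most $4$, and let $k=\lceil3\log n\rceil$. The power $G^r$ joins the nodes at
distance at most $r$ in $G$.

\begin{lemma}\label{lem:shatter}
With probability at least $1-n^{-2}$, no connected component of $H$ contains $k$
nodes that are independent in $H$.
\end{lemma}

\begin{proof}
Suppose that a component does, and extend these nodes to a maximal independent set
of the component. Every node of the component is in this set or adjacent to it, so
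the set is connected in $H^3$ and hence in $G^{12}$. It therefore has a $k$-node
subset $S\subseteq B$ that is connected in $G^{12}$ and has pairwise distances at
least $5$ in $G$. Traversing a spanning tree shows that $S$ is the node set of a
walk of length $2(k-1)$ in $G^{12}$, so there are at most $n(\Delta+1)^{24k}$
candidates for $S$. By Lemma~\ref{lem:product}, each lies in $B$ with probability
at most $2^{-k}(\Delta+1)^{-24k}$. The union bound gives $n2^{-k}\le n^{-2}$.
\end{proof}

To finish the components we use three published algorithms.

\begin{enumerate}
\item[(F1)] \emph{Ruling sets}~\cite{GV07,SEW13}. In a graph with at most $n$
nodes, one can find in $O(\log\log n)$ rounds, with probability at least
$1-n^{-2}$, an independent set such that every node is within $h=O(\log\log n)$
hops of it.
\item[(F2)] \emph{Coloring}~\cite{Lin92}. A graph of maximum degree at most $k$
with $O(\log n)$-bit identifiers can be properly colored with $O(k^2)$ colors,
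deterministically, in $O(\log^*n)$ rounds.
\item[(F3)] \emph{Network decomposition}~\cite{PS96}. There is a function
$f(M)=2^{O(\sqrt{\log M})}$ such that a graph with distinct identifiers from
$\{1,\dots,M\}$ can be colored with $f(M)$ colors, deterministically and in $f(M)$
rounds, so that any two nodes joined by a monochromatic path are at distance at
most $f(M)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply (F1) to $H$, and assign each node of $B$ to a nearest node of the ruling set
in $H$. This partitions $B$ into clusters. Let $Q$ be the graph on the clusters in
which two clusters are adjacent when an edge of $H$ joins them. A round on $Q$ can
be simulated in $O(h)$ rounds on $G$. By (F1) and Lemma~\ref{lem:shatter}, with
probability at least $1-2n^{-2}\ge1-1/n$, the clustering succeeds and every
component of $Q$ has fewer than $k$ nodes. Assume that this happens.

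Let $M=O(k^2)$, with $M\ge k$, bound the number of colors in (F2), and let
$f=f(M)$. Applying (F2) to $Q^{4f+2}$ gives the clusters names in $\{1,\dots,M\}$
that are distinct within every ball of radius $2f+1$. Run (F3) on $Q$ with these
names as identifiers. The output is valid. Otherwise, some monochromatic path
starts at a cluster $c$ and reaches distance $f+1$ from $c$. Its colors up to that
point depend only on the names within distance $2f+1$ of $c$. Renaming the other
clusters of the component to make all its names distinct would then give a legal
input on which (F3) fails.

Now process the $f$ colors in turn. Each monochromatic component of the current
color gathers its nodes of $B$ at one leader, along with their edges and their
neighbors already in the MIS. The leader extends the independent set greedily over
these nodes and reports the result. This takes $O(f)$ rounds on $Q$ per color.
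Distinct components of one color do not conflict, since every edge of $G[B]$ is an
edge of $H$. In the end all nodes have decided, and the total number of rounds is
\[
O(\log\Delta)+O\bigl(\log\log n\cdot(f\log^*n+f^2)\bigr)
=O(\log\Delta)+2^{O(\sqrt{\log\log n})}.\qedhere
\]
\end{proof}

Using the decomposition of Rozho\v{n} and Ghaffari~\cite{RG20} in (F3) gives
$f(M)=\poly(\log M)$, and so recovers their bound of
$O(\log\Delta)+\poly(\log\log n)$.

\section{Concluding Remarks}

Once the weights are the previous winning probabilities, one number $\mu_t(v)$
controls both the chance that $v$ survives a round and the change in its prospects
if it does. This is why no rounds need to be classified.

The argument uses our update rule in an essential way. It is not a new analysis of
Ghaffari's halve-or-double rule, which has the advantage of needing only a constant
number of bits per message. It would be interesting to find an equally short proof
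for an algorithm with such small messages.

\appendix
\section{Two Variations on the Analysis}\label{app:variants}

\paragraph{Proof of (C1)} Use the potential $\Phi_t(v)^{2/K}$, and write
$\mu=\mu_t(v)$. By \eqref{eq:step} and Lemma~\ref{lem:race}, a round multiplies its
conditional expectation by at most $\mu^{1/K}/(1+\mu)$. Bernoulli's inequality
gives $(1+\mu)^K\ge K\mu$, so this factor is at most $K^{-1/K}$. With
$D=\deg(v)+1$, node $v$ therefore remains after $T$ rounds with probability at most
$(DK^{-T})^{1/K}$. This is at most $\eps$ once $T\ge\log_KD+K\log_K1/\eps$. For the
statement about constant $\eps$, take $K=\sqrt{\log D}$.\qed

\paragraph{Proof of (C2)} Let $b=3/2$. Each node rounds its draw and its new weight
down to integer powers of $b$, and the strict local minima of the rounded draws
win. A node $u$ certainly wins if the unrounded draws satisfy $X(x)>bX(u)$ for all
its neighbors $x$. Using this requirement in the proof of Lemma~\ref{lem:race}
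gives $\Pr[A_u]\ge q(u)/(b+\mu)$, so the lemma holds with the bound $b/(b+\mu)$.

For a surviving node $v$ we still have $W_{t+1}(v)\le\mu$, where $\mu=\mu_t(v)$,
and now $w_{t+1}(v)\ge q_t(v)/b$. So \eqref{eq:step} holds with $\sqrt{b\mu}$ in
place of $\sqrt\mu$, and \eqref{eq:half} becomes
\[
\sqrt{b\mu}\cdot\frac{b}{b+\mu}\;\le\;\frac b2\;=\;\frac34 .
\]
Theorem~\ref{thm:main} follows with $(3/4)^T$ in place of $2^{-T}$.

A node sends its weight and its rounded draw as two integers, $j=-\log_b w_t(v)$ and
$\lfloor\log_b(w_t(v)X(v))\rfloor$, whose sum is $\lfloor\log_bX(v)\rfloor$. Since
all weights are at most $1$, we have $0\le j\le t(1+\log_b(\deg(v)+1))$. The second
integer has a fixed distribution with exponential tails, because $w_t(v)X(v)$ is
exponential of rate $1$. The expected message length in round $t$ is thus
$O(\log(t+2)+\log\log(\deg(v)+4))$ bits.\qed

\end{document}
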